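\documentclass{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newcommand\CC{\mathbb C}
\newcommand\bG{\mathbb G}\newcommand\bB{\mathbb B}\newcommand\bT{\mathbb T}
\newcommand\bP{\mathbb P}\newcommand\bL{\mathbb L}
\newcommand\hG{{\hat G}}\newcommand\hP{{\hat P}}\newcommand\hL{{\hat L}}
\newcommand\cO{\mathcal O}\newcommand\cL{\mathcal L}
\newcommand\tY{\widetilde Y}\newcommand\tPi{\widetilde\Pi}
\newcommand\scal[1]{\langle #1\rangle}
\newcommand\GL{\operatorname{GL}}\newcommand\SL{\operatorname{SL}}
\newcommand\Gr{\operatorname{Gr}}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}{Remark}

\begin{document}

\title{A short proof of the degree two reduction for branching multiplicities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chaput and Ressayre obtained a reduction formula for branching multiplicities on the faces of the Horn cone attached to a Schubert coefficient equal to $2$. We deduce it from the Borel--Weil theorem and unique factorization in the coordinate ring of the group, by placing one integral closure between two rings of functions. Their expression for the class of the branch divisor, which makes the formula explicit, is recovered by applying the Riemann--Hurwitz and adjunction formulas to a curve.
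\end{abstract}

\maketitle

\section{Introduction}

Let $G\subset\hG$ be complex semisimple groups. An irreducible $\hG$-module splits under $G$, with multiplicities indexed by pairs of dominant weights. The pairs with nonzero multiplicity span the \emph{Horn cone}. A nonzero Schubert coefficient $c$ for flag varieties $G/P\subset\hG/\hP$ gives an inequality on this cone \cite{R1}, hence a face. On such a face one tries to compute the multiplicities from those of the Levi subgroups $L\subset\hL$.

We first recall what is known for tensor products of $\GL_n$-modules, where the statements need little notation. Let $c_{\lambda,\mu}^\nu$ be the multiplicity of $V_\nu$ in $V_\lambda\otimes V_\mu$, taken to be zero when one of the three weights is not dominant. For $I=\{i_1<\dots<i_r\}\subset\{1,\dots,n\}$, let $\bar I$ be the complement, let $\lambda_I=(\lambda_{i_1},\dots,\lambda_{i_r})$, and let $\sigma^I$ be the Schubert class of $\Gr(r,n)$ given by the partition $(i_r-r,\dots,i_1-1)$. Write $\sigma^I\sigma^J=\sum_Kc_{I,J}^K\sigma^K$.

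\begin{theo}[\cite{KTT,DW,Roth,R2}]
\label{th:A1}
If $c_{I,J}^K=1$, then all partitions with $|\lambda_I|+|\mu_J|=|\nu_K|$ satisfy
$$
c_{\lambda,\mu}^\nu=c_{\lambda_I,\mu_J}^{\nu_K}\,c_{\lambda_{\bar I},\mu_{\bar J}}^{\nu_{\bar K}}.
$$
\end{theo}

\begin{theo}[\cite{CR}]
\label{th:A2}
If $c_{I,J}^K=2$, then there are weights $\lambda^0,\mu^0,\nu^0$, depending only on $I,J,K$, such that all partitions with $|\lambda_I|+|\mu_J|=|\nu_K|$ satisfy
$$
c_{\lambda,\mu}^\nu+c_{\lambda-\lambda^0,\mu-\mu^0}^{\nu-\nu^0}
=c_{\lambda_I,\mu_J}^{\nu_K}\,c_{\lambda_{\bar I},\mu_{\bar J}}^{\nu_{\bar K}}.
$$
\end{theo}

The main theorem of Chaput and Ressayre \cite{CR} is the version of Theorem~\ref{th:A2} for an arbitrary pair $G\subset\hG$, stated below as Theorem~\ref{th:main}. The shift is half the class of the branch divisor of an incidence variety $\Pi:Y\to G/B\times\hG/\hat B$. Their second result, Theorem~\ref{th:branch} below, computes this class. We give short proofs of both, in their original generality.

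\medskip

The only earlier proof of Theorem~\ref{th:main} that we know is the one in \cite{CR}. It has two parts. The first is a theorem of Ressayre \cite{R2}, which identifies invariant sections on $Y$ with invariants of $L$. That theorem is proved by bounding the order of a section along each boundary divisor of a Schubert variety, and then invoking normality. The second part describes the sheaf $\Pi_*\cO_Y$ by means of the Stein factorization and Zariski's Main Theorem.

We keep the variety $Y$, which enters the statement, but pull it back to the group $G\times\hG$ and work with functions. Two things then happen.
\begin{enumerate}
\item The invariant functions on the open cell turn out to be restrictions of matrix coefficients (Lemma~\ref{lem:extension}). They are therefore defined on the whole group, and there are no poles to study.
\item The coordinate ring $A$ of the group is factorial with constant units. Its integral closure in the quadratic extension is thus $A\oplus A\xi$, for a single square root $\xi$ which is unique up to a scalar (Lemma~\ref{lem:root}). The shift is the weight of $\xi$.
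\end{enumerate}
The theorem is then read off from the two inclusions~\eqref{eq:sandwich}. In particular Ressayre's theorem is not assumed, and the case $c=1$ comes out of the same argument.

The proof of Theorem~\ref{th:branch} in \cite{CR} uses relative Bott--Samelson resolutions, rational singularities, Brion's formula for the class of an orbit closure, and exchange properties of the Bruhat graph. Here we restrict $\Pi$ over a general line and compute the canonical degree of the resulting curve in two ways.

\medskip

Several ingredients come from earlier work. Contracting the open cell by a one-parameter subgroup is the method of \cite[Lemma~5]{R1}; see also the Levification of \cite{BKi}. The Levi module attached to an extremal weight is used by Roth \cite{Roth}, whose proof for tensor products with $c=1$ also avoids normality, and by Besson, Jeralds and Kiers \cite{BJK}. The integral closure of a factorial ring in a quadratic extension is classical, and is computed locally in \cite{CR}. Sturmfels \cite{St} and Pratt, Sodomaco and Sturmfels \cite{PSS} use the Riemann--Hurwitz formula to study the degrees of discriminants of linear sections. The canonical class of a Schubert variety is known from \cite{Ra,Pe}; we include a direct proof.

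\section{Main results}

\subsection{Notation}

\subsubsection{Algebraic groups}
The setting is that of \cite{CR}. Let $G\to\hG$ be a finite morphism of connected, simply connected, reductive (hence semisimple) complex groups. Choose compatible maximal tori and Borel subgroups $T\subset B$ and $\hat T\subset\hat B$. Let $\tau$ be a one-parameter subgroup of $T$, dominant for $B$ and $\hat B$. It defines parabolic subgroups $P\supset B$ and $\hP\supset\hat B$. Their Levi subgroups $L$ and $\hL$ are the centralizers of $\tau$. Put
$$
\bG=G\times\hG,\quad \bT=T\times\hat T,\quad \bB=B\times\hat B,\quad
\bP=P\times\hP,\quad \bL=L\times\hL,
$$
and embed $G$ diagonally in $\bG$. The projection $\bP\to\bL$ is the homomorphism
$$
p\longmapsto\bar p=\lim_{t\to0}\tau(t)p\tau(t)^{-1},
$$
and it maps $P$ onto $L$.

Roots, weights and Weyl group elements are those of $\bG$, so that a single letter stands for what is written as a pair in \cite{CR}. The fundamental weights are denoted by $\varpi_\alpha$ and their sum by $\rho$. For a root $\gamma$, set $h(\gamma)=\scal{\rho,\gamma^\vee}$.

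If $\zeta$ is dominant, $V_\zeta$ is the irreducible $\bG$-module of highest weight $\zeta$, and
$$
m_{G\subset\hG}(\zeta)=\dim V_\zeta^G=\dim(V_\zeta^*)^G.
$$
For other $\zeta$ this number is zero by convention. We define $m_{L\subset\hL}$ in the same way from $L\subset\bL$.

\subsubsection{Schubert classes}
Let $W^\bP$ be the set of minimal coset representatives for $\bP$. For $u\in W^\bP$, let $X_u^\circ=\bB u\bP/\bP$ be the Schubert cell and $X_u$ its closure. For $u,u'\in W^\bP$ and a positive root $\gamma$, we write $u'\xrightarrow{\gamma}u$ if $u=u's_\gamma$ and $\ell(u)=\ell(u')+1$. The corresponding $X_{u'}$ are the irreducible components of $X_u\setminus X_u^\circ$.

We regard $G/P$ as a subvariety of $\bG/\bP$, through the graph $\delta$ of the natural map $\iota:G/P\to\hG/\hP$. If $\ell(v)=\dim\hG/\hP$, the Schubert coefficient $c(v)$ is the intersection number $[G/P]\cdot[X_v]$. Otherwise $c(v)=0$.

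\subsubsection{The incidence variety}
Let $f:M\to M'$ be a proper morphism of irreducible varieties of the same dimension, with $M'$ smooth and $M$ smooth in codimension one. Set $K_f=K_M-f^*K_{M'}$. If $f$ is dominant, $K_f$ is the class of the ramification divisor $R_f$, defined on the smooth locus by the Jacobian determinant. The branch divisor is then $B_f=f_*R_f$.

Fix $v\in W^\bP$ of length $\dim\hG/\hP$, and consider
$$
Y=\{(y,x\bB)\in G/P\times\bG/\bB\ :\ y\in xX_v\}
$$
with its projection $\Pi:Y\to\bG/\bB$. The definitions above apply to $\Pi$, as we check in Section~\ref{sec:setup}. Let $\cL(\zeta)$ be the line bundle on $\bG/\bB$ whose fiber at the base point has weight $-\zeta$. Define integers $n_\alpha$, indexed by the simple roots, by
$$
\Pi_*K_\Pi=c_1\Big(\cL\Big(\sum_\alpha n_\alpha\varpi_\alpha\Big)\Big).
$$

\subsection{The reduction formula}

\begin{theo}[{\cite[Theorem~6]{CR}}]
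\label{th:main}
Assume that $c(v)=2$. Then $\theta=\frac12\sum_\alpha n_\alpha\varpi_\alpha$ is an integral weight. For every dominant weight $\zeta$ with $\scal{v^{-1}\zeta,\tau}=0$,
$$
m_{G\subset\hG}(\zeta)+m_{G\subset\hG}(\zeta-\theta)=m_{L\subset\hL}(v^{-1}\zeta).
$$
\end{theo}

In \cite{CR}, $v^{-1}\zeta$ is required to be trivial on the connected center of $L$. This implies our hypothesis, because $\tau$ takes its values there.

\subsection{The class of the branch divisor}

Let $\kappa=c_1(\iota^*T_{\hG/\hP})$. This is the class written $c_1(\cL(2\rho^\hL_{|T}))$ in \cite{CR}. In the next statement $c(v)$ is arbitrary, and may be zero.

\begin{theo}[{\cite[Theorem~7]{CR}}]
\label{th:branch}
Let $\alpha$ be a simple root and $v'=s_\alpha v$. If $v'\in W^\bP$ and $\ell(v')=\ell(v)+1$, then
$$
n_\alpha=\kappa\cdot\delta^*[X_{v'}]+2c(v)-\sum_{v''\xrightarrow{\gamma}v'}(h(\gamma)+1)\,c(v'').
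$$
In all other cases $n_\alpha=0$.
\end{theo}

\section{Preliminaries in algebraic geometry}

\subsection{Three classical facts}

Let $A=\cO(\bG)$. A function $f$ on a variety with a right $\bB$-action \emph{has weight $\zeta$} if $f(xb)=\zeta(b)f(x)$ for all $b\in\bB$. A subscript $\zeta$ denotes the subspace of such functions, so that $A_\zeta=H^0(\bG/\bB,\cL(\zeta))$. Invariance always refers to an action on the left. We use the following results.

\smallskip\noindent
\emph{Borel--Weil theorem.} If $\zeta$ is dominant and $e\in V_\zeta$ is a highest weight vector, then $\varphi\mapsto(x\mapsto\varphi(xe))$ is an isomorphism $V_\zeta^*\to A_\zeta$. Otherwise $A_\zeta=0$. Hence $\dim A_\zeta^G=m_{G\subset\hG}(\zeta)$ for all $\zeta$. The theorem holds for every connected reductive group, in particular for $\bL$.

\smallskip\noindent
\emph{Factoriality} \cite{Po,Ros}. Since $\bG$ is semisimple and simply connected, $A$ is a unique factorization domain and its units are constant.

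\smallskip\noindent
\emph{Kleiman's theorem} \cite{Kl}. Let $M$ and $M'$ be irreducible varieties mapping to a homogeneous $\bG$-variety. For general $x\in\bG$, the fiber product of $M$ and the translate $xM'$ is empty or has the expected pure dimension. If $M$ and $M'$ are smooth, the two maps are transverse.

\subsection{Double covers of the group}

\begin{lemma}
\label{lem:root}
Let $M$ be an irreducible variety, smooth in codimension one, with commuting actions of $G$ on the left and $\bB$ on the right. Let $f:M\to\bG$ be an equivariant projective morphism, generically finite of degree $2$. Then the integral closure of $A$ in $\CC(M)$ is
$$
A'=A\oplus A\xi,
$$
where $\xi$ is $G$-invariant and has a weight, and $D=\xi^2$ is a squarefree element of $A$ with divisor $B_f$.
\end{lemma}

\begin{proof}
Write $\CC(M)=\CC(\bG)(\xi)$ with $D=\xi^2\in\CC(\bG)$. By factoriality, we can multiply $\xi$ by an element of $\CC(\bG)$ so that $D$ lies in $A$ and is squarefree. Suppose that $a+b\xi$ is integral, with $a,b\in\CC(\bG)$. Its conjugate $a-b\xi$ is integral too, so $a$ and $b^2D$ lie in $A$. As $D$ is squarefree, $b\in A$. Thus $A'=A\oplus A\xi$.

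The groups $G$ and $\bB$ preserve $A$ and $A'$, hence also the module $A\xi$ of elements of trace zero. They therefore multiply its generator $\xi$ by units of $A$, that is, by scalars. This gives a character of $\bB$, and a character of $G$ which is trivial because $G$ is semisimple.

Remove from $\bG$ the image of the singular locus of $M$ and the points with infinite fiber. Both sets are closed of codimension at least two, the second because $M$ is irreducible. Over the remaining open set $U$, the map $f$ is finite with smooth source. It is thus the normalization of $U$ in $\CC(M)$, namely $\{(x,t)\in U\times\CC:t^2=D(x)\}$. The ramification divisor of this cover is $t=0$, which maps isomorphically onto $D=0$. Hence $B_f=\operatorname{div}D$.
\end{proof}

\section{Preliminaries on Schubert varieties}

\subsection{Invariant functions on a double coset}

Let $w\in\bG$ be a representative of $v^{-1}$, and let $\Omega=\bP w\bB\subset\bG$.

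\begin{lemma}
\label{lem:extension}
Let $\zeta$ be dominant with $\scal{v^{-1}\zeta,\tau}=0$. Then $\cO(\overline\Omega)^P_\zeta=\cO(\Omega)^P_\zeta$, and this space has dimension $m_{L\subset\hL}(v^{-1}\zeta)$.
\end{lemma}

\begin{proof}
Let $e\in V_\zeta$ be a highest weight vector. Since $v\in W^\bP$, we have $w^{-1}(\bB\cap\bL)w\subset\bB$. So $we$ is a highest weight vector for $\bL$, of weight $v^{-1}\zeta$. It generates an irreducible $\bL$-module $N\subset V_\zeta$, on which the central subgroup $\tau(\CC^*)$ acts trivially. Extend each $\varphi\in N^*$ by zero on an $\bL$-stable complement of $N$, and put
$$
f_\varphi(x)=\varphi(xe)\qquad(x\in\bG).
$$
This function is regular on all of $\bG$, is $\tau$-invariant, and has weight $\zeta$.

Now let $f\in\cO(\Omega)_\zeta$ be any $\tau$-invariant function. Since $\zeta(w^{-1}\tau(t)w)=1$, we have $f(\tau(t)p\tau(t)^{-1}w)=f(pw)$ for $p\in\bP$. Letting $t\to0$ gives
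\begin{equation}
\label{eq:limit}
f(pwb)=\zeta(b)\,f(\bar pw)\qquad(p\in\bP,\ b\in\bB).
\end{equation}
The function $l\mapsto f(lw)$ on $\bL$ has weight $v^{-1}\zeta$ under $\bB\cap\bL$. By the Borel--Weil theorem it equals $l\mapsto\varphi(lwe)$ for a unique $\varphi\in N^*$. Thus $f$ and $f_\varphi$ agree on $\bL w$. Both satisfy \eqref{eq:limit}, so they agree on $\Omega$.

Since $p\mapsto\bar p$ is a homomorphism taking $P$ onto $L$, \eqref{eq:limit} also shows that $f_\varphi|_\Omega$ is $P$-invariant exactly when $\varphi$ is $L$-invariant. As $\tau(\CC^*)\subset P$, the map $\varphi\mapsto f_\varphi|_\Omega$ is therefore an isomorphism from $(N^*)^L$ onto $\cO(\Omega)_\zeta^P$. The required extension is $f_\varphi|_{\overline\Omega}$, which is $P$-invariant by density.
\end{proof}

\subsection{The canonical class}

The first assertion of the next lemma is classical, and is what gives a meaning to $K_\Pi$. The second is used only for Theorem~\ref{th:branch}. The chart in the proof is that of \cite[Lemma~A.4]{KL}.

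\begin{lemma}
\label{lem:canonical}
For $u\in W^\bP$, the variety $X_u$ is smooth in codimension one, and
$$
-K_{X_u}=\sum_{u'\xrightarrow{\gamma}u}(h(\gamma)+1)\,[X_{u'}].
$$
\end{lemma}

\begin{proof}
Fix $u'\xrightarrow{\gamma}u$. Let $o=u'\bP/\bP$ and $\beta=u'\gamma$, so that $\beta>0$ and $u=s_\beta u'$. Let $H$ be the $u'$-conjugate of the unipotent radical opposite to $\bP$. It acts simply transitively on an open neighborhood of $o$. As a variety it is the product $H^+\times H^-$ of its subgroups generated by positive and by negative root subgroups. Since $X_u$ is $H^+$-stable,
$$
X_u\cap Ho\simeq H^+\times E,\qquad\text{where } E=X_u\cap H^-o.
$$
Here $H^+o=X_{u'}^\circ$, so $E$ is an irreducible curve. The root subgroup $U_{-\beta}$ lies in $H^-$, and the Bruhat decomposition of $\SL_2$ gives $U_{-\beta}o\setminus\{o\}\subset U_\beta s_\beta o\subset X_u^\circ$. Hence $E$ is the affine line $U_{-\beta}o$. So $X_{u'}^\circ$ has a neighborhood in $X_u$ which is an affine space with a linear action of $\bT$. This proves the first assertion.

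Let $z$ be the coordinate on $E$, a $\bT$-eigenfunction of weight $\beta$. In the chart, $z=0$ defines $X_{u'}$, and the locus $z\neq0$ lies in $X_u^\circ$. Choose nowhere vanishing anticanonical sections $\omega$ on the affine space $X_u^\circ$ and $\omega'$ on the chart. Their $\bT$-weights are the sums of the tangent weights at the origins, namely $\rho-u\rho$ and $\rho-u'\rho-\beta$. The quotient $\omega/\omega'$ is invertible where $z\ne0$, so it is a scalar multiple of some $z^a$. Comparing weights,
$$
a\beta=u'\rho-u\rho+\beta=(h(\gamma)+1)\beta.
$$
Thus $\omega$ vanishes to order $h(\gamma)+1$ along $X_{u'}$.
\end{proof}

\section{Proof of the main theorems}

\subsection{The incidence variety over the group}
\label{sec:setup}

Pulling $\Pi$ back along the $\bB$-bundle $\bG\to\bG/\bB$ gives the projective morphism
$$
\tPi:\ \tY=\{(gP,x)\in G/P\times\bG\ :\ g^{-1}x\in\overline\Omega\}\longrightarrow\bG.
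$$
It is equivariant for the actions $g\cdot(y,x)\cdot b=(gy,gxb)$ of $G$ and $\bB$. Projection to $G/P$ identifies $\tY$ with $G\times^P\overline\Omega$, and inversion identifies $\overline\Omega$ with the preimage of $X_v$ in $\bG$. Hence $\tY$ is irreducible of dimension $\dim\bG$, and $\tY^\circ=G\times^P\Omega$ is a smooth dense open subset. By Lemma~\ref{lem:canonical}, $\tY$ and $Y$ are smooth in codimension one. The fiber of $\tPi$ over $x$ is $G/P\cap xX_v$. For general $x$ it has $c(v)$ points, by Kleiman's theorem.

\subsection{Proof of the reduction formula}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Apply Lemma~\ref{lem:root} to $\tPi$, and let $\eta$ be the weight of $\xi$. The divisor $B_{\tPi}=\operatorname{div}D$ is the pullback of $B_\Pi$. So $B_\Pi$ is the divisor of $D$, viewed as a section of $\cL(2\eta)$. Hence $\theta=\eta$, an integral weight.

The ring $\cO(\tY)$ is a finite $A$-module because $\tPi$ is projective. The ring $\cO(\tY^\circ)$ is integrally closed in $\CC(\tY)$ because $\tY^\circ$ is smooth. Therefore
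\begin{equation}
\label{eq:sandwich}
\cO(\tY)\ \subset\ A'=A\oplus A\xi\ \subset\ \cO(\tY^\circ).
\end{equation}
Taking $G$-invariants of weight $\zeta$, we obtain
$$
\cO(\overline\Omega)^P_\zeta\ \subset\ A^G_\zeta\oplus A^G_{\zeta-\theta}\,\xi\ \subset\ \cO(\Omega)^P_\zeta.
$$
By Lemma~\ref{lem:extension}, the outer spaces coincide and have dimension $m_{L\subset\hL}(v^{-1}\zeta)$. The middle one has dimension $m_{G\subset\hG}(\zeta)+m_{G\subset\hG}(\zeta-\theta)$.
\end{proof}

\begin{rema}
\label{rem:any}
The inclusions $\cO(\tY)\subset A'\subset\cO(\tY^\circ)$ hold whenever $c(v)\geq1$, and give $\dim(A')^G_\zeta=m_{L\subset\hL}(v^{-1}\zeta)$. If $c(v)=1$ then $A'=A$, and this is the reduction rule of \cite{Roth,R2}. If $c(v)\geq3$, the module of elements of trace zero has rank at least two, and factoriality no longer forces it to be free.
\end{rema}

\subsection{Computation of the integers $n_\alpha$}

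\begin{proof}[Proof of Theorem~\ref{th:branch}]
Let $Q\supset\bB$ be the minimal parabolic subgroup attached to $\alpha$. Take $x\in\bG$ general, and set
$$
\Lambda=xQ/\bB\subset\bG/\bB,\qquad Z=\Pi^{-1}(\Lambda).
$$
Then $\Lambda$ is a projective line, and $n_\alpha=\Pi_*K_\Pi\cdot\Lambda$. By Kleiman's theorem, $Z$ avoids the singular locus of $Y$ and $\Pi$ is transverse to $\Lambda$. So $Z$ is a smooth projective curve, possibly empty or disconnected, and its normal bundle is the pullback of that of $\Lambda$. It follows that $K_\Pi|_Z=K_Z-\Pi^*K_\Lambda$. A general point of $\Lambda$ has $c(v)$ preimages, so the projection formula gives the Riemann--Hurwitz relation
\begin{equation}
\label{eq:RH}
n_\alpha=\deg(K_\Pi|_Z)=\deg K_Z+2c(v).
\end{equation}

To compute $\deg K_Z$, note that $Z=\{(y,xq\bB):q\in Q,\ y\in G/P\cap xqX_v\}$. This identifies $Z$ with the preimage of $x^{-1}(G/P)$ under the multiplication map
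$$
\pi:Q\times^\bB X_v\longrightarrow\bG/\bP.
$$
By the Bruhat decomposition there are two cases. If $v'\in W^\bP$ and $\ell(v')=\ell(v)+1$, then $\pi$ is birational onto $X_{v'}$. Otherwise $X_v$ is $Q$-stable.

If $X_v$ is $Q$-stable, then $Z=(G/P\cap xX_v)\times\Lambda$ consists of $c(v)$ projective lines, and \eqref{eq:RH} gives $n_\alpha=0$.

Consider the birational case. Since $\pi$ is proper and $X_{v'}$ is smooth in codimension one, $\pi$ is an isomorphism over a smooth open subset of $X_{v'}$ whose complement has codimension at least two. By Kleiman's theorem, $x^{-1}(G/P)$ misses this complement and meets the open subset transversally. Hence
$$
Z\simeq G/P\cap xX_{v'}.
$$
The normal bundle of this curve in $xX_{v'}$ is the restriction of the normal bundle of $G/P$ in $\bG/\bP$. The latter is $\iota^*T_{\hG/\hP}$, since $G/P$ is embedded as a graph. Moreover, for $v''\xrightarrow{\gamma}v'$, the curve meets the divisor $xX_{v''}$ in $G/P\cap xX_{v''}$, that is, in $c(v'')$ reduced points. Adjunction and Lemma~\ref{lem:canonical} now give
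$$
\deg K_Z=\kappa\cdot\delta^*[X_{v'}]-\sum_{v''\xrightarrow{\gamma}v'}(h(\gamma)+1)\,c(v'').
$$
Substituting in \eqref{eq:RH} ends the proof.
\end{proof}

\section{The branch divisor class for Levi-movable $v$}

Following \cite{BK}, call $v$ \emph{Levi-movable} if, for some $l\in\bL$, the varieties $G/P$ and $lwX_v^\circ$ meet transversally at the base point. In this case Chaput and Ressayre iterate their formula to get an alternating sum. The function $\xi$ gives a quick justification of this step.

\begin{coro}
Under the hypotheses of Theorem~\ref{th:main}, suppose that $v$ is Levi-movable. Then $\scal{v^{-1}\theta,\tau}=0$, and
$$
m_{G\subset\hG}(\zeta)=\sum_k(-1)^k\,m_{L\subset\hL}\big(v^{-1}(\zeta-k\theta)\big),
$$
where $k$ ranges over the nonnegative integers for which $\zeta-k\theta$ is dominant.
\end{coro}

\begin{proof}
By transversality, $\tPi$ is \'etale at the point $y_0=(P/P,lw)$ of $\tY^\circ$. The pullback of the reduced divisor $D=0$ is thus reduced near $y_0$. Its equation is $\xi^2$, so $\xi(y_0)\ne0$. Since $\tau(t)$ commutes with $l$,
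$$
\xi(y_0)=\xi(\tau(t)\cdot y_0)=\xi\big(y_0\cdot w^{-1}\tau(t)w\big)=t^{\scal{v^{-1}\theta,\tau}}\,\xi(y_0).
$$
This proves the first claim, so Theorem~\ref{th:main} applies to every dominant $\zeta-k\theta$. The function $D\in A_{2\theta}$ is not a square, hence not constant, so $\theta$ is dominant and nonzero. The values of $k$ therefore form a finite interval starting at $0$, and the sum telescopes.
\end{proof}

\section{Examples}

\subsection{Type A}

We derive the statements of the introduction. Take $G=\SL_n$ and $\hG=G^2$. Let $\tau$ have weight $n-r$ on the first $r$ basis vectors and $-r$ on the others, so that $G/P=\Gr(r,n)$. Let $v_I$ be the minimal permutation sending $\{1,\dots,r\}$ to $I$. Put $I^\vee=\{n+1-i:i\in I\}$ and $\lambda^*=(-\lambda_n,\dots,-\lambda_1)$. For
$$
v=(v_{I^\vee},v_{J^\vee},v_K),\qquad\zeta=(\lambda^*,\mu^*,\nu),
$$
we have $c(v)=c_{I,J}^K$. If $|\lambda|+|\mu|=|\nu|$ and $|\lambda_I|+|\mu_J|=|\nu_K|$, then $\scal{v^{-1}\zeta,\tau}=0$ and
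$$
m_{G\subset\hG}(\zeta)=c_{\lambda,\mu}^\nu,\qquad
m_{L\subset\hL}(v^{-1}\zeta)=c_{\lambda_I,\mu_J}^{\nu_K}\,c_{\lambda_{\bar I},\mu_{\bar J}}^{\nu_{\bar K}}.
$$
When $c(v)=2$, the invariance of $\xi$ shows that $\theta$ is trivial on the center of $G$. We may thus write $\theta=((\lambda^0)^*,(\mu^0)^*,\nu^0)$ with $|\lambda^0|+|\mu^0|=|\nu^0|$. Theorems~\ref{th:A1} and~\ref{th:A2} now follow from Remark~\ref{rem:any} and Theorem~\ref{th:main}, since both sides vanish when $|\lambda|+|\mu|\neq|\nu|$.

\subsection{A check in $\Gr(3,6)$}

Let $v=(v_I,v_I,v_I)$ with $I=\{2,4,6\}$, so that $c(v)=2$. Only the roots $\alpha_2$ and $\alpha_4$ of each factor can contribute to $\theta$. They are exchanged by duality, so it is enough to treat $\alpha=\alpha_2$ in the first factor, which replaces $I$ by $\{3,4,6\}$.

The curve $Z$ has Pl\"ucker degree $3$, and $\kappa$ is $12$ times the hyperplane class. In the first factor, the divisors indexed by $\{2,4,6\}$ and $\{3,4,5\}$ have $(h,c)=(4,2)$ and $(3,1)$. In each other factor all divisors have $h=3$, and their coefficients $c$ add up to $3$. Hence
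$$
n_\alpha=36+4-(10+4+12+12)=2.
$$
So $\theta=\varpi_2+\varpi_4$ in each factor, as found in \cite{CR}. For $\zeta=\theta$, Theorem~\ref{th:main} reads $m_{G\subset\hG}(\theta)+1=2\cdot2$. This agrees with the multiplicity $3$ recorded in \cite{R2}.

\end{document}
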